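\documentclass[preprint,12pt]{elsarticle}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\ab}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{frontmatter}

\title{Non-negative and refinable bases for smooth isogeometric spaces\\ over multi-patch parameterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct B-spline bases for the full spaces of $C^s$-smooth isogeometric functions over planar multi-patch domains and multi-patch surfaces. These bases are non-negative, sum to one, are locally supported and uniformly stable, and consist of tensor-product B-splines away from the interfaces. Knot insertion is performed by convex combinations. Such bases exist for every regular piecewise polynomial geometry, with vertices of any valence, as soon as the degree reaches a threshold that does not depend on the mesh size. For analysis-suitable $G^1$ geometries the result covers all degrees $p\ge3$ and all regularities $1\le r\le p-2$. This answers a question of Kapl, Sangalli and Takacs.

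We also prove that three other properties of B-splines cannot be retained. If the parameter lines have a kink at an interface, then no local partition of unity has non-negative B\'ezier coefficients. The supports of a non-negative partition of unity must grow linearly with the size of the kink, and this rate is sharp. For strong kinks, no non-negative basis that sums to one is locally linearly independent.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Isogeometric analysis \cite{HCB} uses one spline representation both for designing a shape and for solving partial differential equations on it. This rests on the properties of B-splines. They form a non-negative partition of unity, so that a shape lies in the convex hull of its control points. They are local and stable, which leads to sparse and well-behaved linear systems. Under refinement, the new control points are convex combinations of the old ones. The last property underlies subdivision algorithms and the non-negativity of truncated hierarchical splines \cite{GJS}.

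A domain of general topology needs several patches, and problems of order four or higher need functions that are smooth across the patch interfaces. It is then no longer clear that a basis with these properties exists.

Earlier work on smooth splines over quadrilateral patches follows two lines. The first aims at B-spline-like bases and modifies the setting near extraordinary vertices. Subdivision surfaces use infinitely many polynomial pieces \cite{PR}, the constructions \cite{Reif,TSH} use singular parameterizations, and almost-$C^1$ splines relax the smoothness \cite{TT}. The second line keeps a regular parameterization and studies the exactly smooth functions over it \cite{KVJB,MVV}. Collin, Sangalli and Takacs \cite{CST} singled out the analysis-suitable $G^1$ (AS $G^1$) geometries, and Kapl, Sangalli and Takacs \cite{KST17} gave the dimension and a local basis for two such patches. Later work treats multi-patch domains \cite{KST19}, surfaces \cite{FJKT}, higher smoothness \cite{KV} and adaptive refinement \cite{BGKV}. Error estimates were recently proved in \cite{HTT}. The bases of this second line are built from traces and transversal derivatives, and they change sign. The conclusion of \cite{KST17} asks whether every AS $G^1$ parameterization admits a non-negative, local partition of unity. To our knowledge this has remained open, even for two general bilinear patches.

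We answer the question affirmatively and go beyond it in two directions. First, we treat the entire $C^s$-smooth space, for any $s\ge1$, over any regular piecewise polynomial multi-patch domain or surface, if the degree is large enough. For AS $G^1$ geometries and for bilinear patches, no more is required of the degree than in \cite{KST17} and \cite{KV}. Second, the bases on successive dyadic levels are linked by non-negative refinement coefficients. The main result is Theorem~\ref{thm:main}.

The usual way to prove non-negativity is to exhibit non-negative B\'ezier coefficients. We show that this is impossible here, unless the parameter lines cross the interfaces without a kink. Instead we use traces that vary slowly along the interfaces, and add a small positive term in the first row of control points that is not constrained by smoothness. This gives a partition of unity with non-negative refinement coefficients, from which non-negativity follows. We then split each of its functions into several nearby ones to obtain a basis. This last step is a many-dimensional form of Dierckx's choice of large control triangles for Powell--Sabin splines \cite{Dierckx}. For those splines, subdivision by convex combinations was obtained in \cite{VWBD}.

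Section~\ref{sec:prel} collects facts on knot insertion, and Section~\ref{sec:spaces} introduces the spaces and the required properties of the bases. The partition of unity is constructed in Section~\ref{sec:pu} and turned into a basis in Section~\ref{sec:basis}. Section~\ref{sec:limits} contains the negative results, and Section~\ref{sec:conclusion} lists remaining questions.

\section{Preliminaries}\label{sec:prel}

Throughout the paper
\[
 s\ge1,\qquad r\ge s,\qquad q=r+s+1,\qquad p\ge q .
\]
In particular $q\ge s+2\ge3$. We start from arbitrary breakpoints in $[0,1]$ and obtain level $\ell$ by bisecting all knot spans $\ell$ times. On each level we consider the splines of degree $p$ and regularity $C^r$ with open knot vector, and their B-splines $N_0,N_1,\dots$. Tensor-product splines may have different breakpoints in the two directions. We write $f[N]$ for the coefficient of a B-spline $N$ in a spline $f$.

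We use the following standard facts \cite{deBoor,Ramshaw}. The coefficient $f[N]$ is the blossom of any polynomial piece of $f$ in $\supp N$, evaluated at the inner knots of $N$. It is bounded by a constant, depending only on $p$, times the maximum of $|f|$ on $\supp N$. If $f$ has level $\ell$ and $N'$ is a B-spline of a finer level, then
\[
 f[N']=\sum_N\pi(N',N)\,f[N],\qquad \pi(N',N)\ge0,\qquad \sum_N\pi(N',N)=1 .
\]
We call $N$ a \emph{parent} of $N'$ if its weight $\pi(N',N)$ is positive. In that case $\supp N'\subset\supp N$. Bivariate weights are products of univariate ones.

\begin{lem}\label{lem:weights}
Let $N'$ be the univariate B-spline with index $a'$ on level $\ell+t$, where $t\ge1$, and let $\pi_a=\pi(N',N_a)$ be its weights with respect to level $\ell$.
\begin{enumerate}
\item[(i)] If $a'\le s+1$, then $\pi_a=0$ for $a>a'$. If $a'=s+1$, then $\pi_{s+1}=2^{-t(s+1)}$.
\item[(ii)] If $a'\ge s+1$, then $\sum_{a>s}\pi_a\ge2^{-t(s+1)}$.
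\item[(iii)] If $\pi_a>0$ for some $a\le s$, then $\sum_{a\le s}\pi_a\ge2^{-tp}$. If in addition $a'\ge s+1$, then $\pi_{s+1}\ge2^{-tp}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $[0,\tau]$ be the first span of level $\ell$. Since $p-r\ge s+1$, the first $s+2$ B-spline coefficients of a spline are its first $s+2$ B\'ezier coefficients on $[0,\tau]$. Moreover, $N_0,\dots,N_s$ are Bernstein polynomials on $[0,\tau]$ and vanish elsewhere. If $\supp N'\not\subset[0,\tau]$, then $a'>s+1$ and $\pi_a=0$ for $a\le s$, so there is nothing to prove.

Otherwise the inner knots of $N'$ are $x_1\tau,\dots,x_p\tau$, where the $x_i\in[0,1]$ are multiples of $2^{-t}$ and $\min(a',p)$ of them are non-zero. The blossom of the $a$-th Bernstein polynomial at these knots is the probability $P_a$ of exactly $a$ successes in independent trials with success probabilities $x_1,\dots,x_p$. Hence $\pi_a=P_a$ for $a\le s$ and $\pi_{s+1}\ge P_{s+1}$. For $a'\le s+1$ all non-zero $x_i$ equal $2^{-t}$ and $\pi_a=P_a$ for all $a$, which gives (i). If $s+1$ of the $x_i$ are non-zero, then $s+1$ or more successes have probability at least $2^{-t(s+1)}$, which gives (ii). Every non-zero $P_a$ is at least $2^{-tp}$. Finally, if $P_a>0$ for some $a\le s$, then at most $s$ of the $x_i$ equal one, so $P_{s+1}>0$ when $a'\ge s+1$. This gives (iii).
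\end{proof}

\section{$C^s$-smooth isogeometric spaces and multi-patch geometries}\label{sec:spaces}

\subsection{The spaces $\V_\ell$}

Let $\Omega$ be a connected planar domain or surface formed by finitely many, and at least two, patches $\ab F^{(i)}([0,1]^2)$. Each $\ab F^{(i)}$ is injective, regular, of class $C^s$, and polynomial on the elements of level $0$. Patches meet only in vertices or whole edges, and the patches around a vertex form a single fan. A common edge of two patches is an \emph{interface}. When we consider one interface, we call the two patches $L$ and $R$ and apply symmetries of the square so that $\ab F^{(L)}(0,v)=\ab F^{(R)}(0,v)$. The breakpoints in $v$ are assumed to agree.

Let $\Sigma$ be the union of the interfaces. The breakpoints of level $0$ on $\Sigma$, including the vertices, are called \emph{nodes}. They divide $\Sigma$ into \emph{segments}. We measure distances along $\Sigma$ by giving each segment length one, so that a span of level $\ell$ has length $h=2^{-\ell}$.

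We assume that the patches join with $G^s$-continuity. This means that on every segment there are smooth functions $\xi_a,\zeta_a$ with $\xi_1<0$ such that
\begin{equation}\label{eq:Gs}
\ab F^{(L)}(u,v)=\ab F^{(R)}\Big(\sum_{a=1}^s\xi_a(v)u^a,\ v+\sum_{a=1}^s\zeta_a(v)u^a\Big)+O(u^{s+1}),
\end{equation}
where $\ab F^{(R)}$ stands for its polynomial piece. For planar domains this always holds, by the inverse function theorem.

The space $\V_\ell$ consists of all $C^s$-smooth functions $\phi$ on $\Omega$ for which every $f^{(i)}=\phi\circ\ab F^{(i)}$ is a tensor-product spline of level $\ell$. Smoothness across an interface means that \eqref{eq:Gs} holds on each knot span with $f^{(L)},f^{(R)}$ in place of $\ab F^{(L)},\ab F^{(R)}$, cf.~\cite{GP}. We impose no additional smoothness at the vertices. The spaces are nested and contain the constants. Along an interface we write
\[
 D_a^{(S)}(v)=\partial_u^af^{(S)}(0,v),\qquad a=0,\dots,s,\quad S\in\{L,R\}.
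\]

\begin{lem}\label{lem:normal}
For every segment there are polynomials $y$ and $\gamma^{(S)}_{a,j,d}$ with the following property. A function is $C^s$-smooth across a knot span of the segment if and only if there are smooth functions $g_0,\dots,g_s$ such that, on this span,
\begin{equation}\label{eq:normal}
 D_a^{(S)}(v)=\sum_{j=0}^a\sum_{d=0}^{a-j}\gamma^{(S)}_{a,j,d}(v)\,g_j^{(d)}(y(v)),\qquad a=0,\dots,s,\quad S\in\{L,R\}.
\end{equation}
On the segment we have $y'>0$, $\gamma^{(S)}_{a,a,0}\ne0$, $\gamma^{(S)}_{0,0,0}=1$, and $\gamma^{(S)}_{a,0,0}=0$ for $a\ge1$.
\end{lem}
\begin{proof}
Let $\delta(v)>0$ be the Gram determinant of $\partial_u\ab F^{(R)}$ and $\partial_v\ab F^{(R)}$ at $(0,v)$. Comparing powers of $u$ in \eqref{eq:Gs} and using Cramer's rule shows inductively that $\xi_a$ and $\zeta_a$ are polynomials divided by powers of $\delta$. For an integer $n$, let $y'=\delta^n$ and $\Phi^{(R)}(u,v)=(\delta(v)^nu,y(v))$. Let $\Phi^{(L)}$ be the composition of $\Phi^{(R)}$ with the reparameterization in \eqref{eq:Gs}. The coefficients of $u,\dots,u^s$ in $\Phi^{(L)}$ are sums of derivatives of $\delta^n$ of order at most $s$, each multiplied by at most $s$ of the functions $\xi_a,\zeta_a$. For large $n$ they are therefore polynomials.

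The smoothness condition says that $f^{(S)}=G\circ\Phi^{(S)}+O(u^{s+1})$ holds for both $S$ with one function $G(t,w)=\sum_{j\le s}g_j(w)t^j/j!$. The chain rule gives \eqref{eq:normal}. Here $\gamma^{(S)}_{a,a,0}$ is the $a$-th power of the $u$-derivative of the first component of $\Phi^{(S)}$, which does not vanish.
\end{proof}

We fix one representation with the properties of Lemma~\ref{lem:normal} on each segment.

\begin{defn}
The \emph{degree threshold} $p_*$ is the largest degree of the right-hand sides of \eqref{eq:normal}, over all segments and all polynomials $g_j$ of degree at most $q-j$.
\end{defn}

The number $p_*\ge q$ is finite and depends only on $r$, $s$ and the geometry. From now on we assume $p\ge p_*$. If each $g_j$ is a spline of degree $q-j$ with simple knots at the $y$-images of breakpoints of level $\ell$, then \eqref{eq:normal} yields $C^r$-splines of level $\ell$ and degree at most $p$.

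\begin{ex}\label{ex:AS}
Let $s=1$. For an AS $G^1$ geometry there are linear polynomials $\alpha^{(L)}<0<\alpha^{(R)}$ and $\beta^{(L)},\beta^{(R)}$ such that we can take $y(v)=v$ and
\[
 D_0^{(S)}=g_0,\qquad D_1^{(S)}=\alpha^{(S)}g_1+\beta^{(S)}g_0',
\]
see \cite{CST,KST17}. Hence $p_*=r+2$.

For planar bilinear patches and any $s$, an affine map brings $\ab F^{(S)}$ into the form $(\alpha^{(S)}(v)u,\,v+\beta^{(S)}(v)u)$ with linear $\alpha^{(S)},\beta^{(S)}$. Then
\[
 D_a^{(S)}=\sum_{j=0}^a\binom aj(\alpha^{(S)})^j(\beta^{(S)})^{a-j}g_j^{(a-j)}
\]
and $p_*=r+s+1$. The same holds for the bilinear-like $G^s$ geometries of \cite{KV}, whose interfaces obey the same conditions.
\end{ex}

\begin{defn}\label{def:B}
Bases $\B_\ell=(B_i)_i$ of the spaces $\V_\ell$, $\ell=0,1,2,\dots$, are called \emph{B-spline bases} if there is a constant $C$ such that the following holds for all $\ell$, with $h=2^{-\ell}$.
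\begin{enumerate}
\item[(B1)] $B_i\ge0$ and $\sum_iB_i=1$.
\item[(B2)] Each support has diameter at most $Ch$, and each element meets at most $C$ supports.
\item[(B3)] If $\phi=\sum_i\lambda_iB_i$, then $|\lambda_i|$ is at most $C$ times the maximum of $|\phi|$ within distance $Ch$ of $\supp B_i$.
\item[(B4)] Each $B_i$ is a linear combination of $\B_{\ell+1}$ with non-negative coefficients.
\item[(B5)] Each $B_i$ that is not supported within distance $Ch$ of $\Sigma$ is a tensor-product B-spline of one patch.
\end{enumerate}
\end{defn}

Below, $C$ denotes constants that are independent of the level.

\subsection{Jets along the interfaces}

The B-spline $N_a(u)N_j(v)$ lies in \emph{row} $a$ with respect to the side $u=0$ of its patch. Its \emph{depth} is its smallest row number with respect to the sides that are interfaces. B-splines of depth at most $s$ are \emph{interface B-splines}, and the others are \emph{free}. Free B-splines, extended by zero, belong to $\V_\ell$. By Lemma~\ref{lem:weights}(i), parents of interface B-splines are interface B-splines. Hence a free B-spline is a non-negative combination of the free B-splines of any finer level.

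The \emph{jet} $J\phi$ is the collection of all functions $D_a^{(S)}$, $a\le s$, on all interfaces. We put $\X_\ell=J\V_\ell$, so that $\X_\ell\subset\X_{\ell+1}$. If $\tau$ is the width of the first span in $u$, then
\begin{equation}\label{eq:rows}
 \sum_jf^{(S)}[N_aN_j]\,N_j=\sum_{d=0}^a\binom ad\frac{(p-d)!}{p!}\,\tau^dD_d^{(S)},\qquad a\le s .
\end{equation}
Thus the jet and the coefficients of the interface B-splines determine each other, and the kernel of $J$ in $\V_\ell$ is spanned by the free B-splines. It also follows that a collection of splines $D_a^{(S)}$ of level $\ell$ belongs to $\X_\ell$ if and only if two conditions hold. It must have the form \eqref{eq:normal} on each span. Moreover, at a patch corner between two interfaces, both must prescribe the same derivatives $\partial_u^a\partial_v^{a'}f$ for $a,a'\le s$.

For $x\in\X_\ell$, let $E_\ell x\in\V_\ell$ be the function with jet $x$ whose free coefficients vanish. We write $x(z)$ for the value of the trace $D_0$ at $z\in\Sigma$, and $\one$ for the jet of the constant $1$. For $U\subset\Sigma$ we put
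\[
 \|x\|_{\ell,U}=\max_{a,S}\,2^{-\ell a}\sup_U|D_a^{(S)}|,\qquad \|x\|_\ell=\|x\|_{\ell,\Sigma}.
\]

Let $N$ have depth at most $s+1$. Its \emph{shadow} $\sigma(N)\subset\Sigma$ is the union of the projections of $\supp N$ onto those interface sides for which $N$ lies in a row $a\le s+1$. The shadow of a parent of $N$ contains $\sigma(N)$. We only use shadows on levels with so many spans that opposite sides of a patch do not interact. Then there is a constant $C_0=C_0(p)$ with the following property. For any B-spline of a level finer than $\ell$, the shadows of its level-$\ell$ parents of depth at most $s+1$ form a connected set of diameter at most $C_02^{-\ell}$. The same bound holds for each single shadow of level $\ell$.

We need two estimates for $x\in\X_\ell$. By \eqref{eq:rows}, for every interface B-spline $N$ and every $c\in\R$,
\begin{equation}\label{eq:coef}
 |(E_\ell x)[N]-c|\le C\|x-c\one\|_{\ell,\sigma(N)} .
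\end{equation}
By Markov's inequality, the trace has Lipschitz constant at most $C2^\ell\|x\|_\ell$. Hence, if $\ell'\ge\ell$, if $U$ is connected with diameter at most $\varkappa2^{-\ell'}$, and if $z\in U$, then
\begin{equation}\label{eq:osc}
 \|x-x(z)\one\|_{\ell',U}\le C(1+\varkappa)\,2^{\ell-\ell'}\|x\|_\ell .
\end{equation}

\section{A refinable partition of unity}\label{sec:pu}

\subsection{Partition of unity along the interfaces}

Let $L$ be a level with $n=2^L\ge2q+4$, and put $H=2^{-L}$. On a segment $e$, let $z_0<\dots<z_n$ be the breakpoints of level $L$ and let $y_i=y(z_i)$. Continue this sequence beyond both ends, and let $\nu_i$ be the B-spline of degree $q$ with the simple knots $y_i,\dots,y_{i+q+1}$. On $[y_0,y_n]$ we put
\[
 \nu_-=\sum_{i\le0}\nu_i,\qquad \nu_+=\sum_{i\ge n-q-1}\nu_i .
\]
We define jets $\psi_k$ by \eqref{eq:normal} with $g_1=\dots=g_s=0$. There are two kinds of indices $k$.
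\begin{itemize}
\item For $k=(e,i)$ with $1\le i\le n-q-2$, we take $g_0=\nu_i$ on $e$ and zero elsewhere.
\item For a node $k$, we take $g_0=\nu_-$ on the segments starting at $k$, $g_0=\nu_+$ on those ending at $k$, and zero elsewhere.
\end{itemize}
Within distance $H$ of a node, each $\psi_k$ equals $0$ or $\one$. Hence the corner conditions hold and $\psi_k\in\X_L$. Moreover $\sum_k\psi_k=\one$ and $\|\psi_k\|_L\le C$.

Let $O_k=\{z\in\Sigma:\psi_k(z)>0\}$. The jet $\psi_k$ vanishes outside $O_k$. The boundary points of $O_k$ in $\Sigma$ are its \emph{ends}. They have distance at least $H$ from all nodes. The \emph{core} $K_k$ consists of the points of $O_k$ at distance at least $H$ from its ends. In this section a prime refers to level $L+1$.

\begin{lem}\label{lem:base}
There are $L_0$ and $\mu\in(0,1]$ such that the following holds for all $L\ge L_0$.
\begin{enumerate}
\item[(i)] $\psi_k=\sum_{k'}A_{k'k}\psi'_{k'}$ with $0\le A_{k'k}\le1$, and $A_{k'k}>0$ implies $O'_{k'}\subset O_k$.
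\item[(ii)] Let $z$ be an end of $O_k$. There is only one $k'$ with $A_{k'k}>0$ for which $O'_{k'}$ comes closer to $z$ than $H/2$. It satisfies $A_{k'k}\le\frac34\,2^{-s-1}$.
\item[(iii)] $\psi_k(z)\ge\mu$ at all $z\in O_k$ with distance at least $H/8$ from the ends.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is knot insertion for the $\nu_i$. Since $\psi_k$ is constant on the spans next to a node, all fine B-splines that are merged at this node receive the same coefficient.

In (ii), $k'$ must be the fine B-spline whose support ends at $z$. Let $t_0=y(z)$. Let $t_1,\dots,t_q$ and $t_1',\dots,t_q'$ be the next coarse and fine knots, going into $O_k$. Near $t_0$ the two splines are $\prod_{i=1}^q\frac{w-t_0}{t_i-t_0}$ and $\prod_{i=1}^q\frac{w-t_0}{t_i'-t_0}$, as functions of $w$. Hence
\[
 A_{k'k}=\prod_{i=1}^q\frac{t_i'-t_0}{t_i-t_0}.
\]
As $y$ is smooth with $y'>0$, this tends uniformly to $2^{-q}\le\frac12\,2^{-s-1}$ for $L\to\infty$.

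Part (iii) holds because the ratios of the spans $y_{i+1}-y_i$ are bounded uniformly in $L$.
\end{proof}

\subsection{Extension into the patches}

We extend the jets $\psi_k$ on the finer level $\ell=L+m$. By \eqref{eq:coef} and \eqref{eq:osc} there is a constant $C_1$, independent of $L$ and $m$, such that for all interface B-splines $N$ of level $\ell$,
\begin{equation}\label{eq:C1}
 |(E_\ell\psi_k)[N]-\psi_k(z)|\le C_12^{-m},\qquad z\in\sigma(N).
\end{equation}
This coefficient vanishes if $\sigma(N)$ misses $O_k$. We now fix $\theta$, and then $m$, such that
\begin{equation}\label{eq:m}
 \theta=\frac{\mu}{32(q+2)},\qquad 2^m>q,\qquad C_02^{-m}\le\frac18,\qquad C_12^{-m}\le2^{-p-2}\theta .
\end{equation}
Let $\mathcal C_k$ be the set of B-splines of level $\ell$ and depth $s+1$ whose shadow meets $O_k$. We define
\begin{equation}\label{eq:Psi}
 \Psi_k=E_\ell\psi_k+\theta\sum_{N\in\mathcal C_k}N\ \in\V_\ell .
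\end{equation}
A shadow meets at most $q+2$ of the sets $O_k$. Therefore
\begin{equation}\label{eq:omega}
 1-\sum_k\Psi_k=\sum_{N\text{ free}}\omega_NN,\qquad \tfrac12\le\omega_N\le1,
\end{equation}
with $\omega_N=1$ if $N$ has depth greater than $s+1$.

\begin{ex}
For an AS $G^1$ geometry and $k=(e,i)$, the function \eqref{eq:Psi} is given on the patch $S$ by
\[
 \nu_i(v)\big(N_0(u)+N_1(u)\big)+\frac\tau p\,\beta^{(S)}(v)\nu_i'(v)N_1(u)+\theta\,\chi_k(v)N_2(u).
\]
Here $\chi_k$ is the sum of the B-splines of level $\ell$ that do not vanish identically on $O_k$. The first two terms have the form of the trace functions in \cite{KST17}, with a trace taken from a coarser level. The second term can be negative near the ends of $O_k$, and the third term compensates for this.
\end{ex}

\begin{prop}\label{prop:refine}
For $L\ge L_0$, the difference $\Psi_k-\sum_{k'}A_{k'k}\Psi'_{k'}$ is a non-negative combination of free B-splines of level $\ell+1$.
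\end{prop}
\begin{proof}
The jet of the difference vanishes. So we have to show, for every free B-spline $N'$ of level $\ell+1$, that
\begin{equation}\label{eq:goal}
 \Psi_k[N']\ \ge\ \theta\sum_{k':\,N'\in\mathcal C'_{k'}}A_{k'k}.
\end{equation}
The right-hand side is at most $\theta(q+2)$, and it vanishes unless $N'$ has depth $s+1$. If $N'$ has no parent of depth at most $s+1$, both sides vanish. Otherwise let $\sigma$ be the union of the shadows of these parents. It is connected and has diameter at most $H/8$. We choose $z\in\sigma$ and distinguish three cases.

\emph{Case 1: $z\notin O_k$, and $z$ has distance at least $H/4$ from the ends of $O_k$.} Then $\sigma$ misses $O_k$ and both sides vanish.

\emph{Case 2: $z\in O_k$, and $z$ has distance at least $H/4$ from the ends.} By Lemma~\ref{lem:base}(iii), \eqref{eq:C1} and \eqref{eq:m}, the interface parents of $N'$ have coefficients at least $\mu/2$ in $\Psi_k$. The other parents have coefficient $0$ or $\theta$. Thus $\Psi_k[N']\ge0$. If $N'$ has depth $s+1$, its interface parents have total weight at least $1/2$ by Lemma~\ref{lem:weights}(i). Then $\Psi_k[N']\ge\mu/4\ge\theta(q+2)$.

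\emph{Case 3: $z$ is closer than $H/4$ to an end.} Then $\sigma$ stays away from the nodes, so only one side $u=0$ of the patch is involved. If $\supp N_j$ meets $O_k$, then $\Psi_k[N_aN_j]$ is at least $-C_12^{-m}$ for $a\le s$, and it equals $\theta$ for $a=s+1$. All other coefficients of parents vanish. Let $\pi_a$ be the weights of $N'$ in the direction $u$. Let $\Pi$ be the total weight, in the direction $v$, of those $N_j$ whose support meets $O_k$. Then
\[
 \Psi_k[N']\ \ge\ \Pi\Big(\theta\pi_{s+1}-C_12^{-m}\sum_{a\le s}\pi_a\Big)\ \ge\ \tfrac34\,\Pi\,\theta\,\pi_{s+1}\ \ge\ 0,
\]
by Lemma~\ref{lem:weights}(iii) with $t=1$ and by \eqref{eq:m}.

Suppose that the right-hand side of \eqref{eq:goal} is not zero. Then $N'$ lies in row $s+1$ and its shadow meets $O_k$, so $\pi_{s+1}=2^{-s-1}$ and $\Pi=1$. The shadow lies within $3H/8$ of the end. By Lemma~\ref{lem:base}(ii), the sum in \eqref{eq:goal} has a single non-zero term, which is at most $\frac34\,2^{-s-1}$. This proves \eqref{eq:goal}.
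\end{proof}

\section{Basis of the space $\V_\ell$}\label{sec:basis}

The functions $\Psi_k$ and the free B-splines span only a subspace of $\V_\ell$. We first complete the $\psi_k$ to a basis of the space of jets. The numbers $\theta$ and $m$ remain fixed, and constants may now depend on them.

\subsection{Basis of the space of jets}

\begin{lem}\label{lem:jets}
Let $L\ge L_0$ and $\ell=L+m$. There are jets $w_{k,j}$, supported in $K_k$, and integers $n_k(0)\le n_k(1)\le\cdots$ such that, for every $t\ge0$, the $\psi_k$ and the $w_{k,j}$ with $1\le j\le n_k(t)$ form a basis of $\X_{\ell+t}$. For these indices, and for $x=\sum_kc_k\psi_k+\sum_{k,j}e_{k,j}w_{k,j}\in\X_{\ell+t}$, we have
\[
 n_k(t)\le\Gamma_t,\qquad\|w_{k,j}\|_\ell\le\Gamma_t,\qquad |c_k|+|e_{k,j}|\le\Gamma_t\|x\|_{\ell+t,U_k}.
\]
Here $U_k$ is the $C_2H$-neighbourhood of $O_k$ in $\Sigma$, where $C_2$ depends only on $q$, and $\Gamma_t$ is independent of $L$ and $k$.
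\end{lem}
\begin{proof}
\emph{Hermite data.} To $k=(e,i)$ we assign the cut point $z=z_{i+2}$. For $x\in\X_{\ell+t}$, the equations \eqref{eq:normal} with $S=R$ determine $g_0,\dots,g_s$ successively on the span to the right of $z$. With $h=2^{-\ell}$, let $\eta_k(x)$ be the vector of one-sided derivatives
\[
 h^{j+d}g_j^{(d)}(y(z)+),\qquad 0\le j\le s,\quad 0\le d<q-j .
\]
By Markov's inequality it is bounded by the norm of $x$ on that span, with a constant depending on $t$. If $\eta_k(x)=0$, then by \eqref{eq:normal} all $D_a^{(S)}$ vanish at $z$ together with their first $r$ derivatives.

Every vector $\eta$ is attained. Indeed, consider the B-splines of degree $q-j$ with simple knots at the $y$-images of the breakpoints of level $\ell$. Exactly $q-j$ of them are non-zero at $y(z)$. They interpolate arbitrary derivatives of order less than $q-j$ at this point, with coefficients given by blossoming. Inserting the interpolants into \eqref{eq:normal} gives a jet $\Lambda_k\eta\in\X_\ell$ that depends linearly on $\eta$ and satisfies
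\[
 \eta_k(\Lambda_k\eta)=\eta,\qquad \|\Lambda_k\eta\|_\ell\le C|\eta| .
\]
It is supported within distance $qh<H$ of $z$. Hence it is supported in $K_k$ and vanishes near all other cut points and all nodes.

\emph{The coefficients $c_k$.} For a node $k$, let $c_k(x)$ be the value of the trace at $k$. For $k=(e,i)$, take the Taylor polynomial of degree $q-1$ of $g_0$ at $y_{i+2}+$ and regard it as a polynomial of degree $q$. Let $c_k(x)$ be its blossom at $(y_{i+1},\dots,y_{i+q})$. This is a non-zero linear function of $\eta_k(x)$ with bounded coefficients. The blossom of $(w-y_{i+2})^q$ vanishes at the same arguments. So for a spline $g_0$ of degree $q$ on the knots $y_i$, the functional returns the coefficient of $\nu_i$. It follows that $c_k(\psi_k)=1$, and that $c_k$ vanishes on all other jets $\psi_{\tilde k}$.

\emph{Decomposition.} The cut points divide $\Sigma$ into closed pieces. Each piece is either a span $[z_{i+2},z_{i+3}]\subset K_{(e,i)}$ or a star around a node $k$. Since $q\ge3$, such a star is contained in $K_k$. We assign each piece to the index just named. Let $\mathcal Y_k(t)$ be the space of all jets in $\X_{\ell+t}$ that are supported in the piece of $k$ and are annihilated by all functionals $\eta_{\tilde k}$ and $c_{\tilde k}$. It is $\{0\}$ if $k$ has no piece. Given $x\in\X_{\ell+t}$, put
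\[
 x_1=x-\sum_kc_k(x)\psi_k,\qquad x_2=x_1-\sum_{k=(e,i)}\Lambda_k\eta_k(x_1).
\]
All $c_k$ vanish on $x_1$, so $\eta_k(x_1)$ lies in the hyperplane $\ker c_k$. All $c_k$ and $\eta_k$ vanish on $x_2$. Hence the restriction of $x_2$ to a piece, extended by zero, again consists of $C^r$-splines. It satisfies \eqref{eq:normal} and the corner conditions, and so it belongs to $\mathcal Y_k(t)$. We obtain
\[
 \X_{\ell+t}=\Span\{\psi_k\}\ \oplus\bigoplus_{k=(e,i)}\Lambda_k(\ker c_k)\ \oplus\ \bigoplus_k\mathcal Y_k(t).
\]
The sum is direct, as one sees by applying first the $c_k$ and then the $\eta_k$. The formulas for $x_1$ and $x_2$ show that the components with index $k$ are bounded by the norm of $x$ on $U_k$.

As $w_{k,j}$ we first take the images under $\Lambda_k$ of an orthonormal basis of $\ker c_k$, if $k$ is not a node. We continue with an orthonormal basis of $\mathcal Y_k(0)$, and extend it successively to $\mathcal Y_k(1),\mathcal Y_k(2),\dots$. For this we use the Hilbert norm whose square is $\sum_{a,S}h^{2a-1}\int_\Sigma|D_a^{(S)}|^2$. A piece contains at most $C2^t$ spans of level $\ell+t$. So the dimension of $\mathcal Y_k(t)$ is bounded, and on this space the Hilbert norm is equivalent to $\|\cdot\|_\ell$ and to $\|\cdot\|_{\ell+t}$. The constants depend on $t$ but not on $L$.
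\end{proof}

The proof needs no description of the spaces $\mathcal Y_k(t)$. They absorb all special cases, such as the conditions at vertices and the extra functions found in \cite{KST17} at particular knots.

\subsection{Basis on every $M$-th level}

Let $B,W_1,\dots,W_n$ be functions and let $\varepsilon>0$. By \emph{splitting} $B$ with $W_1,\dots,W_n$ we mean replacing $B$ by the $n+1$ functions
\begin{equation}\label{eq:split}
 \frac B{n+1}-\varepsilon\sum_{j=1}^nW_j,\qquad \frac B{n+1}+\varepsilon W_j\quad(j=1,\dots,n).
\end{equation}
They sum to $B$ and have the same span as $B,W_1,\dots,W_n$. In terms of them, $cB+\sum_je_jW_j$ has the coefficients
\begin{equation}\label{eq:splitcoef}
 \lambda_0=c-\frac{\sum_je_j}{(n+1)\varepsilon},\qquad\lambda_j=\lambda_0+\frac{e_j}\varepsilon .
\end{equation}
All of these differ from $c$ by at most $2\max_j|e_j|/\varepsilon$.

Let $L\ge L_0$ and $\ell=L+m$. Put $W_{k,j}=E_{\ell+t}w_{k,j}$, where $t$ is minimal with $j\le n_k(t)$. We split each $\Psi_k$ with the $W_{k,j}$, $j\le n_k(0)$, using a parameter $\varepsilon$. We call the result, together with the functions $\omega_NN$ from \eqref{eq:omega}, $\B(L)$.

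The jets of the split functions form a basis of $\X_\ell$. Hence $\B(L)$ is a basis of $\V_\ell$, and it sums to one. For $\phi\in\V_\ell$, the coefficients of the split functions are given by Lemma~\ref{lem:jets}, applied to $J\phi$, and by \eqref{eq:splitcoef}. The coefficient of $\omega_NN$ is $\omega_N^{-1}$ times
\begin{equation}\label{eq:freecoef}
 \phi[N]-\theta\sum_{k:\,N\in\mathcal C_k}c_k(J\phi).
\end{equation}
Each function that stems from $\Psi_k$ has the form $(\Psi_k+Z)/(n_k(0)+1)$. Here $Z=E_\ell JZ$, the jet $JZ$ is supported in $K_k$, and $\|JZ\|_\ell\le C\varepsilon$. We fix $\varepsilon$, independently of $L$ and $k$, so small that the trace and all B-spline coefficients of $Z$ are at most $\mu/4$ in modulus.

We now compare $\B(L)$ with $\B(L+M)$. From here on, a prime refers to the latter basis. Let $\mathcal A_k\subset\B(L+M)$ consist of
\begin{enumerate}
\item[(a)] the functions stemming from those $\Psi'_{k'}$ for which $O'_{k'}$ contains a point within distance $H/2$ of $K_k$, and
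\item[(b)] the functions $\omega'_{N'}N'$ for which $N'$ has an interface parent of level $\ell$ whose shadow contains a point within distance $H/2$ of $K_k$.
\end{enumerate}

\begin{prop}\label{prop:jump}
There is an $M\ge1$ such that the following holds for all $L\ge L_0$ and all $k$.
\begin{enumerate}
\item[(i)] If $0\le t<M$ and $w\in\X_{\ell+t}$ is supported in $K_k$, then $E_{\ell+t}w\in\Span\mathcal A_k$.
\item[(ii)] For $Z$ as above, all coefficients of $\Psi_k+Z$ in the basis $\B(L+M)$ are non-negative. Those of the functions in $\mathcal A_k$ are at least $2^{-Mp}\mu/16$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $M$ so large that $(C_2+2q+2)2^{-M}\le1/2$. By Lemma~\ref{lem:jets}, the coefficients $c'_{k'}(w)$ and $e'_{k',j}(w)$ vanish unless $U'_{k'}$ meets $K_k$. In that case all of $O'_{k'}$ lies within $H/2$ of $K_k$. This settles the split functions.

Now let \eqref{eq:freecoef} be non-zero for $\phi=E_{\ell+t}w$ and a free B-spline $N'$ of level $\ell+M$. If its first term is non-zero, then $N'$ has an interface parent of level $\ell+t$ whose shadow meets $K_k$. It then also has such a parent of level $\ell$. If the second term is non-zero, then $N'$ has depth $s+1$ and $\sigma(N')$ contains a point within $H/2$ of $K_k$. By Lemma~\ref{lem:weights}(i), $N'$ has an interface parent, whose shadow contains $\sigma(N')$. In both cases $N'$ is of type (b).

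(ii) Applying Proposition~\ref{prop:refine} $M$ times shows that $\Psi_k$ is a non-negative combination of the $\Psi'_{k'}$ and of free B-splines of level $\ell+M$. Each $\Psi'_{k'}$ is a sum of functions of $\B(L+M)$. So all coefficients of $\Psi_k$ are non-negative. By (i), adding $Z$ changes only the coefficients of $\mathcal A_k$, and it remains to bound these.

Put $\phi=\Psi_k+Z$ and $x=J\phi$. Then $\|x\|_\ell\le C$, and the trace of $x$ is at most $5/4$ in modulus. The jet $\one$ has the coefficients $c'_{k'}=1$ and $e'_{k',j}=0$. We apply Lemma~\ref{lem:jets}, with $L+M$ in place of $L$ and with $t=0$, to $x-x(z)\one$. By \eqref{eq:osc},
\begin{equation}\label{eq:small}
 |c'_{k'}(x)-x(z)|+|e'_{k',j}(x)|\le C2^{-M}\qquad\text{for all }k'\text{ and }z\in O'_{k'},
\end{equation}
where $C$ does not depend on $M$. We take $M$ so large that $C2^{-M}(1+2/\varepsilon)\le\mu/4$. In particular $|c'_{k'}(x)|\le2$.

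For a function of type (a), choose $z\in O'_{k'}$ within $H/2$ of $K_k$. Then $x(z)\ge3\mu/4$ by Lemma~\ref{lem:base}(iii). By \eqref{eq:splitcoef} and \eqref{eq:small}, the coefficient is at least $\mu/2$.

For a function of type (b), the shadows of all interface parents of $N'$ lie within $5H/8$ of $K_k$. By Lemma~\ref{lem:base}(iii) and \eqref{eq:C1}, these parents have coefficients at least $\mu/2-\mu/4$ in $\phi$. The other parents have coefficient $0$ or $\theta$. The interface parents have total weight at least $2^{-Mp}$, by Lemma~\ref{lem:weights}(iii). If $N'$ has depth greater than $s+1$, then \eqref{eq:freecoef} is therefore at least $2^{-Mp}\mu/4$. If it has depth $s+1$, the total weight is at least $1/2$, and \eqref{eq:freecoef} is at least
\[
 \frac\mu8-2\theta(q+2)=\frac\mu{16}.
\]
Since $\omega'_{N'}\le1$, the claim follows.
\end{proof}

\subsection{Basis on all levels}

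It remains to fill in the levels between $\B(L)$ and $\B(L+M)$. This leads to the main result.

\begin{thm}\label{thm:main}
Let $\Omega$ be a regular piecewise polynomial $G^s$ multi-patch domain or surface as in Section~\ref{sec:spaces}, let $r\ge s\ge1$, and let $p\ge p_*$. Then the full $C^s$-smooth spaces $\V_0\subset\V_1\subset\cdots$ have B-spline bases, that is, bases satisfying \textup{(B1)--(B5)}. In particular, this holds
\begin{itemize}
\item for every AS $G^1$ geometry, with $s=1$, $p\ge3$ and $1\le r\le p-2$, and
\item for every bilinear or bilinear-like $G^s$ geometry, with $p\ge2s+1$ and $s\le r\le p-s-1$.
\end{itemize}
\end{thm}
\begin{proof}
\emph{Construction.} Fix $M$ as in Proposition~\ref{prop:jump}. For $L=L_0,L_0+M,L_0+2M,\dots$ and $\ell=L+m$, put $\B_\ell=\B(L)$. For $t=1,\dots,M-1$ we obtain $\B_{\ell+t}$ from $\B_{\ell+t-1}$ in two steps.

First, for each $k$ we choose one of the functions stemming from $\Psi_k$. We split it with the $W_{k,j}$, $n_k(t-1)<j\le n_k(t)$, using a parameter $\varepsilon'$ to be fixed below.

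Second, we replace the weighted free B-splines by the terms of the expansion
\[
 1-\sum_k\Psi_k=\sum_{N\text{ free, of level }\ell+t}\omega_NN .
\]
By \eqref{eq:omega} and Lemma~\ref{lem:weights}(ii), applied in both directions, these weights satisfy $2^{-2t(s+1)-1}\le\omega_N\le1$. They equal one if all parents of level $\ell$ have depth greater than $s+1$.

By Lemma~\ref{lem:jets}, the jets of the split functions form a basis of $\X_{\ell+t}$. Hence $\B_{\ell+t}$ is a basis of $\V_{\ell+t}$. It sums to one, because splitting preserves sums.

\emph{Property \textup{(B4)}.} Free B-splines are non-negative combinations of finer free B-splines. For $1\le t<M$, each of the other functions of $\B_{\ell+t-1}$ is a sum of functions of $\B_{\ell+t}$. It remains to pass from $\B_{\ell+M-1}$ to $\B(L+M)$.

A function of $\B_{\ell+M-1}$ that stems from $\Psi_k$ has the form
\[
 \kappa\,(\Psi_k+Z)+\varepsilon'W,\qquad \kappa\ge\prod_{t<M}(\Gamma_t+1)^{-1}.
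\]
Here $Z$ is as in Proposition~\ref{prop:jump}, and $W$ is a combination of the $W_{k,j}$, $j\le n_k(M-1)$, with coefficients at most one in modulus. By Proposition~\ref{prop:jump}(i), $W$ lies in $\Span\mathcal A_k$. By Lemma~\ref{lem:jets}, \eqref{eq:splitcoef} and \eqref{eq:freecoef}, its coefficients in $\B(L+M)$ are bounded independently of $L$, $k$ and $\varepsilon'$. By Proposition~\ref{prop:jump}(ii), one sufficiently small $\varepsilon'$ therefore makes all coefficients of $\kappa(\Psi_k+Z)+\varepsilon'W$ non-negative, for all $L$ and $k$.

\emph{Properties \textup{(B2)}, \textup{(B3)} and \textup{(B5)}.} The functions stemming from $\Psi_k$ are bounded in size and in number. They are supported within distance $CH$ of $O_k$, and $H\le2^{m+M}2^{-(\ell+t)}$. This gives (B2) and (B5). Their coefficients arise from $c_k$ and $e_{k,j}$ by at most $M$ applications of \eqref{eq:splitcoef}. By Lemma~\ref{lem:jets} and Markov's inequality, they satisfy (B3). The coefficient of $\omega_NN$ is obtained by subtracting the boundedly many split functions that contain $N$, taking the B-spline coefficient, and dividing by $\omega_N$. So it satisfies (B3) as well.

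\emph{The levels below $L_0+m$.} We descend one level at a time. Given $\B_{\ell+1}$, we complete the constant $1$ to a basis $1,W_1,\dots,W_n$ of $\V_\ell$. We then split $1$ with $W_1,\dots,W_n$. All coefficients of $1$ in $\B_{\ell+1}$ equal one, so (B4) holds if the parameter of the splitting is small. On these finitely many levels, (B2), (B3) and (B5) hold after enlarging $C$.

\emph{Property \textup{(B1)}.} All bases sum to one. Let $B\in\B_\ell$ and let $\ab x\in\Omega\setminus\Sigma$. On a sufficiently fine level, the only basis functions that do not vanish at $\ab x$ are tensor-product B-splines. By (B4), $B$ is a non-negative combination of the basis of that level, so $B(\ab x)\ge0$. By continuity, $B\ge0$ on $\Omega$.

The two special cases follow from Example~\ref{ex:AS}.
\end{proof}

\begin{cor}\label{cor:consequences}
The bases of Theorem~\ref{thm:main} have the following properties, with $C$ independent of $\ell$, with $h=2^{-\ell}$, and for $1\le\varrho\le\infty$.
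\begin{enumerate}
\item[(i)] The coefficients of $\phi\in\V_\ell$ in $\B_{\ell+1}$ are convex combinations of its coefficients in $\B_\ell$. For fixed $\phi$ and $\ell\to\infty$, each coefficient differs from the values of $\phi$ on the corresponding support by $O(h)$.
\item[(ii)] $C^{-1}h^{2/\varrho}\|\lambda\|_\varrho\le\|\sum_i\lambda_iB_i\|_{L^\varrho(\Omega)}\le Ch^{2/\varrho}\|\lambda\|_\varrho$ for all coefficient vectors $\lambda$.
\item[(iii)] There is a local projector $Q_\ell$ onto $\V_\ell$ with $\|f-Q_\ell f\|_{L^\varrho}\le C\inf_{\phi\in\V_\ell}\|f-\phi\|_{L^\varrho}$.
\end{enumerate}
\end{cor}
\begin{proof}
The refinement matrix is non-negative by (B4). Its rows sum to one because both bases sum to one. Applying (B3) to $\phi$ minus a constant completes (i). By (B3) and an inverse inequality, the coefficient functionals are bounded by $Ch^{-2}$ times a local $L^1$-norm. We extend them with this bound by the Hahn--Banach theorem and put $Q_\ell f=\sum_i\lambda_i(f)B_i$. Then (B1) and (B2) give (ii) and the uniform boundedness of $Q_\ell$ in $L^\varrho$, which implies (iii).
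\end{proof}

Since we use the full space, no approximation power is lost. In particular, the $L^2$-orders of convergence known for AS $G^1$ spaces \cite{HTT} carry over to $Q_\ell$.

\section{Limitations of non-negative bases}\label{sec:limits}

We now show that Theorem~\ref{thm:main} cannot be supplemented by certain other properties of B-splines. Every $\phi\in\V_\ell$ with trace $g$ on an interface satisfies
\begin{equation}\label{eq:G1}
 \alpha^{(R)}D_1^{(L)}-\alpha^{(L)}D_1^{(R)}+\beta g'=0,
\end{equation}
with continuous functions $\alpha^{(L)}<0<\alpha^{(R)}$ and $\beta$. By \eqref{eq:Gs} one can take $\alpha^{(R)}=1$, $\alpha^{(L)}=\xi_1$ and $\beta=-\zeta_1$. In the notation of Example~\ref{ex:AS} one can take $\beta=\alpha^{(L)}\beta^{(R)}-\alpha^{(R)}\beta^{(L)}$. The function $\beta$ vanishes exactly where the parameter lines cross the interface without a kink.

Let $I=[v_0,v_1]$ be a parameter interval on which $\beta$ has no zero, and put
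\[
 \rho=\min_I\frac{|\beta|}{\alpha^{(R)}-\alpha^{(L)}}>0 .
\]
Let $\tau$ be the smaller of the widths of the first spans in $u$ on the two patches.

\begin{prop}\label{prop:limits}
The following holds for every geometry, degree and level.
\begin{enumerate}
\item[(i)] Let $\phi\in\V_\ell$ have non-negative B\'ezier coefficients on all elements adjacent to $I$. If $\phi$ vanishes at both ends of $I$, then it vanishes on $I$.
\item[(ii)] Let $(B_i)_i\subset\V_\ell$ be a non-negative partition of unity in which no function is non-zero at both ends of $I$. Then $v_1-v_0\ge\rho\tau/p^2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The first two rows of B\'ezier coefficients give $g\ge0$ and $D_1^{(S)}\ge-(p/\tau)g$ for both $S$. By \eqref{eq:G1},
\[
 \beta g'\le(\alpha^{(R)}-\alpha^{(L)})\,\frac p\tau\,g\qquad\text{on }I .
\]
Gronwall's inequality gives $g=0$ on $I$. We start it from $v_0$ if $\beta>0$, and from $v_1$ if $\beta<0$.

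(ii) Let $g_i$ be the trace of $B_i$ and fix $v\in I$. The function $\phi=\sum_i\operatorname{sign}(g_i'(v))B_i$ satisfies $|\phi|\le1$. By Markov's inequality, $|D_1^{(S)}|\le2p^2/\tau$. So \eqref{eq:G1} gives $\sum_i|g_i'(v)|\le2p^2/(\rho\tau)$. Integration over $I$ yields
\[
 2=\sum_i|g_i(v_1)-g_i(v_0)|\le\frac{2p^2(v_1-v_0)}{\rho\tau}. \qedhere
\]
\end{proof}

Non-negative B-spline coefficients imply non-negative B\'ezier coefficients. By (i), a partition of unity with either property contains a function that is non-zero at the midpoint and at one end of $I$, however fine the mesh is. So it cannot be local on all levels unless $\beta\equiv0$ on every interface.

By (ii), the constant in (B2) must depend on the geometry. The next result gives the sharp order of this dependence when (B4) is not required.

\begin{cor}
Let $s=1$ and $1\le r\le p-2$, and let all knots be uniform with the same spacing.
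\begin{enumerate}
\item[(i)] Consider an AS $G^1$ geometry with $|\beta^{(S)}|\le b$ on all interfaces. On all sufficiently fine levels there are bases satisfying \textup{(B1)--(B3)} and \textup{(B5)} with the following supports. Apart from multiples of B-splines, each basis function extends over at most two spans across the interfaces and at most $C(p)(1+b)$ spans along them.
\item[(ii)] Let $\ab F^{(L)}=(-u,v+bu)$ and $\ab F^{(R)}=(u,v+bu)$ with $b>0$. Suppose that all functions of a non-negative partition of unity extend over at most $n$ spans of the interface, which has more than $n$ spans. Then $n+1\ge b/p^2$.
\item[(iii)] For the geometry in \textup{(ii)}, let $b>p^2(p+2)$ and let the interface have at least $p+2$ spans. Then no basis of $\V_\ell$ that satisfies \textup{(B1)} is locally linearly independent.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Use $\B(L)$ for every $L\ge L_0$. It is non-negative, because the proof of Theorem~\ref{thm:main} may be started at $L$ instead of $L_0$. Its split functions involve only the rows $0,1,2$ and extend over at most $C(p)2^m$ spans. Here $y(v)=v$, so $\mu$, $\theta$ and $C_0$ can be chosen depending only on $p$. By \eqref{eq:rows}, the first two rows of $E_\ell\psi_k$ represent $g_0$ and $g_0+(\tau/p)\beta^{(S)}g_0'$. Hence \eqref{eq:C1} holds with $C_1\le C(p)(1+b)$, and \eqref{eq:m} allows $2^m\le C(p)(1+b)$.

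(ii) Here $\alpha^{(R)}=-\alpha^{(L)}=1$ and $\beta^{(L)}=\beta^{(R)}=b$, so $\rho=b$. Apply Proposition~\ref{prop:limits}(ii) to an interval of $n+1$ spans.

(iii) Local linear independence means that, on every open set, the basis functions that do not vanish identically there are linearly independent. It implies $\supp B_i\subset\supp\phi$ whenever $B_i$ occurs in the expansion of $\phi$. The basis of \cite[Section~5]{KST17} consists of functions that extend over at most $p+1$ spans in $v$, and each $B_i$ occurs in one of them. This contradicts (ii) with $n=p+1$.
\end{proof}

\begin{rem}
For AS $G^1$ geometries with $\beta\not\equiv0$, the range $r\le p-2$ in Theorem~\ref{thm:main} is the largest possible. If $r=p-1$, then \eqref{eq:G1} forces $g\in C^p$ on $I$. So every trace is a single polynomial there, and no local basis exists. This is the locking described in \cite{CST}.
\end{rem}

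\section{Conclusion}\label{sec:conclusion}

We have shown that the $C^s$-smooth isogeometric spaces over regular multi-patch domains and surfaces have non-negative, local and stable bases that sum to one and are refined by convex combinations. For AS $G^1$ geometries this holds in the whole range $1\le r\le p-2$, which settles the question of \cite{KST17}. Non-negative B\'ezier coefficients, supports independent of the geometry, and local linear independence are impossible in general.

The construction consists of local linear algebra, but we have not optimized its constants. They are independent of the level and may be very large, especially on the intermediate levels in the proof of Theorem~\ref{thm:main}. For computations it would be useful to find the smallest admissible $m$ and the best splitting for moderate kinks, for instance by local optimization as in \cite{Dierckx}.

For geometries that are not analysis-suitable, the threshold $p_*$ obtained from Lemma~\ref{lem:normal} is only an upper bound for the degree that is needed. We also leave open the corresponding question for multi-patch volumes. There the interfaces are surfaces, and cutting them at points as in Lemma~\ref{lem:jets} no longer suffices.

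\begin{thebibliography}{99}
\bibitem{deBoor} C. de Boor, A Practical Guide to Splines, revised edition, Springer, 2001.
\bibitem{BGKV} C. Bracco, C. Giannelli, M. Kapl, R. V\'azquez, Adaptive isogeometric methods with $C^1$ (truncated) hierarchical splines on planar multi-patch domains, arXiv:2204.10000.
\bibitem{CST} A. Collin, G. Sangalli, T. Takacs, Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces, Comput. Aided Geom. Design 47 (2016) 93--113.
\bibitem{Dierckx} P. Dierckx, On calculating normalized Powell--Sabin B-splines, Comput. Aided Geom. Design 15 (1997) 61--78.
\bibitem{FJKT} A. Farahat, B. J\"uttler, M. Kapl, T. Takacs, Isogeometric analysis with $C^1$-smooth functions over multi-patch surfaces, Comput. Methods Appl. Mech. Engrg. 403 (2023) 115706.
\bibitem{GJS} C. Giannelli, B. J\"uttler, H. Speleers, Strongly stable bases for adaptively refined multilevel spline spaces, Adv. Comput. Math. 40 (2014) 459--490.
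\bibitem{GP} D. Groisser, J. Peters, Matched $G^k$-constructions always yield $C^k$-continuous isogeometric elements, Comput. Aided Geom. Design 34 (2015) 67--72.
\bibitem{HTT} F. Hasanova, S. Takacs, T. Takacs, Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations, arXiv:2605.13270 (2026).
\bibitem{HCB} T.J.R. Hughes, J.A. Cottrell, Y. Bazilevs, Isogeometric analysis: CAD, finite elements, NURBS, exact geometry and mesh refinement, Comput. Methods Appl. Mech. Engrg. 194 (2005) 4135--4195.
\bibitem{KST17} M. Kapl, G. Sangalli, T. Takacs, Dimension and basis construction for analysis-suitable $G^1$ two-patch parameterizations, Comput. Aided Geom. Design 52--53 (2017) 75--89, arXiv:1701.06442.
\bibitem{KST19} M. Kapl, G. Sangalli, T. Takacs, An isogeometric $C^1$ subspace on unstructured multi-patch planar domains, Comput. Aided Geom. Design 69 (2019) 55--75.
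\bibitem{KV} M. Kapl, V. Vitrih, $C^s$-smooth isogeometric spline spaces over planar multi-patch parameterizations, arXiv:2008.06247.
\bibitem{KVJB} M. Kapl, V. Vitrih, B. J\"uttler, K. Birner, Isogeometric analysis with geometrically continuous functions on two-patch geometries, Comput. Math. Appl. 70 (2015) 1518--1538.
\bibitem{MVV} B. Mourrain, R. Vidunas, N. Villamizar, Dimension and bases for geometrically continuous splines on surfaces of arbitrary topology, Comput. Aided Geom. Design 45 (2016) 108--133.
\bibitem{PR} J. Peters, U. Reif, Subdivision Surfaces, Springer, 2008.
\bibitem{Ramshaw} L. Ramshaw, Blossoms are polar forms, Comput. Aided Geom. Design 6 (1989) 323--358.
\bibitem{Reif} U. Reif, A refineable space of smooth spline surfaces of arbitrary topological genus, J. Approx. Theory 90 (1997) 174--199.
\bibitem{TT} T. Takacs, D. Toshniwal, Almost-$C^1$ splines: Biquadratic splines on unstructured quadrilateral meshes and their application to fourth order problems, arXiv:2201.11491.
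\bibitem{TSH} D. Toshniwal, H. Speleers, T.J.R. Hughes, Smooth cubic spline spaces on unstructured quadrilateral meshes with particular emphasis on extraordinary points: Geometric design and isogeometric analysis considerations, Comput. Methods Appl. Mech. Engrg. 327 (2017) 411--458.
\bibitem{VWBD} E. Vanraes, J. Windmolders, A. Bultheel, P. Dierckx, Automatic construction of control triangles for subdivided Powell--Sabin splines, Comput. Aided Geom. Design 21 (2004) 671--682.
\end{thebibliography}

\end{document}
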